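\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ipart}[1]{\lfloor #1/2\rfloor}
\newcommand{\QSym}{\mathcal{Q}\mathit{Sym}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\field}{\Bbbk}

\begin{document}

\title[Canonical characters and the tangent]{Canonical characters on
quasi-symmetric functions and the non-commutative tangent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguiar and Hsiao expressed the even and odd parts of the universal character
of quasi-symmetric functions, on the monomial and fundamental bases, through
bivariate Catalan numbers. We give a short derivation of their four formulas,
valid over any field of characteristic different from $2$. Both parts have
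closed forms in terms of one functional, the non-commutative hyperbolic
tangent, whose powers can be read off a composition or its ribbon diagram.
Each value then appears as a single coefficient of a binomial series, and no
summation identity for Catalan numbers is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

The \emph{bivariate Catalan numbers}
\[C(p,q):=\frac{(2p)!\,(2q)!}{p!\,(p+q)!\,q!}\]
are integers that go back to Catalan; see Gessel~\cite{Ges2}. Up to signs and
powers of $2$, they are coefficients of binomial series with half-integer
exponent. Writing $[x^n]$ for the coefficient of $x^n$, we have
\begin{equation}\label{E:coeff}
[x^n]\,(1+x)(1-x^2)^{p-1/2}=\frac{(-1)^p}{4^{\ipart{n}}}\,
C\bigl(p,\ipart{n}-p\bigr)\qquad(0\le p\le\ipart{n}).
\end{equation}
This is checked in the Appendix, and it is the only formula for these numbers
that we use.

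Gessel's algebra $\QSym$ of quasi-symmetric functions~\cite{Ges} is a graded
connected Hopf algebra. It has a \emph{monomial} basis $M_\alpha$ and a
\emph{fundamental} basis $F_\alpha$, where $\alpha$ runs over compositions.
Its \emph{universal character} is the multiplicative functional $\zeta$ with
\begin{equation}\label{E:zeta}
\zeta(M_\alpha)=\zeta(F_\alpha)=
\begin{cases}1&\text{if $\alpha$ has at most one part,}\\
0&\text{otherwise.}\end{cases}
\end{equation}

We recall some notions due to Aguiar, Bergeron, and Sottile~\cite{ABS}. The
linear functionals on a graded connected Hopf algebra
$\calH=\bigoplus_{n\ge0}\calH_n$ form an algebra under \emph{convolution},
$\rho\psi:=(\rho\otimes\psi)\circ\Delta$. Its unit is the counit, which we
denote by $1$. This algebra has an automorphism $\varphi\mapsto\bar\varphi$,
where $\bar\varphi:=(-1)^n\varphi$ on $\calH_n$. One calls $\varphi$
\emph{even} if $\bar\varphi=\varphi$ and \emph{odd} if
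$\bar\varphi=\varphi^{-1}$. By~\cite[Theorem~1.5]{ABS}, there is exactly one
way to write a character as $\varphi=\varphi_+\varphi_-$ with $\varphi_+$ an
even character and $\varphi_-$ an odd character.

The main result of Aguiar and Hsiao~\cite[Theorems~3.2 and~5.1]{AH} gives the
values of the \emph{canonical characters} $\zeta_+$ and $\zeta_-$ on both
bases. Our aim is to prove it more simply (Theorems~\ref{T:M} and~\ref{T:F}).
The argument in~\cite{AH}, the only earlier proof we know of, is a
verification. The monomial formulas are checked in eight cases, using two
convolution identities. The fundamental formulas are then matched with the
monomial ones by evaluating alternating sums over refinements, which takes
four lemmas and two inductions.

Here the formulas are derived, and neither theorem depends on the other. Let
$\zeta_e:=(\zeta+\bar\zeta)/2$, $\zeta_o:=(\zeta-\bar\zeta)/2$, and
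$\theta:=\zeta_e^{-1}\zeta_o$. We show in Section~\ref{S:evenodd} that
\begin{equation}\tag{\ref{E:closed}}
\zeta_+=\zeta_e\,(1-\theta^2)^{1/2},\qquad
\zeta_-=(1+\theta)(1-\theta^2)^{-1/2}.
\end{equation}
The values on $M_\alpha$ follow by cutting $\alpha$ after each odd part
(Section~\ref{S:monomial}). The values on $F_\alpha$ follow from two facts
about a composition $\alpha$ of $n$ (Section~\ref{S:fundamental}):
\begin{equation}\tag{\ref{E:fF}}
f(\theta)(F_\alpha)=[x^n]\,(1-x^2)^{p_-(\alpha)}f(x)
\quad\text{for every power series $f$;}
\end{equation}
\begin{equation}\tag{\ref{E:shift}}
\zeta_+(F_\alpha)=\zeta_-(F_{\alpha^+})\quad\text{if $n$ is even.}
\end{equation}
Here $p_-(\alpha)$ counts the corners of the ribbon diagram of $\alpha$, and
$\alpha^+$ is $\alpha$ with its first part increased by one. About $\QSym$ we
assume only~\eqref{E:zeta} and the standard coproduct
formulas~\eqref{E:coprodM} and~\eqref{E:coprodF}. Section~\ref{S:inverses}
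applies the method to $\zeta^{-1}$; it is not needed for the main theorems.

Several ingredients come from earlier work. The functional $\theta$ is the
non-commutative hyperbolic tangent of Gelfand, Krob, Lascoux, Leclerc, Retakh,
and Thibon, and Lemma~\ref{L:staircase} is their ribbon expansion of
it~\cite[Section~5.4.2]{GKLLRT}; we include a proof. The relation
$\zeta_-^2=\bar\zeta^{-1}\zeta$ is~\cite[Remark~1.6]{ABS}. The closest
precedent for our method concerns the logarithm of $\bar\zeta^{-1}\zeta$.
Schocker expanded it in terms of peaks~\cite[Section~7]{Sch}, and Bergeron,
Hivert, and Thibon shortened part of his calculation by writing it as
$\log(1+\theta)-\log(1-\theta)$~\cite[Section~4.2]{BHT}. We use their device
for the square root. The even-odd factorization is an instance of the polar
decomposition attached to an involution~\cite[Section~3.2]{MQZ}, and it is
treated by a Baker--Campbell--Hausdorff recursion in~\cite{EGM}.

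Throughout, $\field$ denotes the base field, in which $2$ is assumed
invertible. The series $(1-x^2)^{p-1/2}$ have coefficients in
$\mathbb{Z}[1/2]$ (see the Appendix), so they make sense over $\field$ and
obey the usual law of exponents.

\section{Even and odd characters in closed form}\label{S:evenodd}

Let $\calH$ be a graded connected Hopf algebra. If a functional $\theta$
satisfies $\theta(1)=0$, then $\theta^r$ vanishes on $\calH_n$ for $r>n$.
Hence $f(\theta)$ is defined for all $f\in\field[[x]]$, and
$f\mapsto f(\theta)$ is a morphism of algebras. In particular, a functional
with $\varphi(1)=1$ has the inverse $\sum_{i\ge0}(1-\varphi)^i$.

\begin{proposition}\label{P:closed}
Let $\varphi$ be a functional on $\calH$ with $\varphi(1)=1$, and set
\[\varphi_e:=\frac{\varphi+\bar\varphi}{2},\qquad
\varphi_o:=\frac{\varphi-\bar\varphi}{2},\qquad
\theta:=\varphi_e^{-1}\varphi_o.\]
There is exactly one factorization $\varphi=\rho\psi$ with $\rho$ even, $\psi$
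odd, and $\rho(1)=\psi(1)=1$, namely
\[\rho=\varphi_e\,(1-\theta^2)^{1/2},\qquad
\psi=(1+\theta)(1-\theta^2)^{-1/2}.\]
\end{proposition}

\begin{proof}
We have $\theta(1)=0$, $\bar\varphi_e=\varphi_e$, and $\bar\theta=-\theta$. So
the displayed functionals take the value $1$ at $1$ and satisfy
\[\bar\rho=\rho,\qquad
\bar\psi=(1-\theta)(1-\theta^2)^{-1/2}=\psi^{-1},\qquad
\rho\psi=\varphi_e(1+\theta)=\varphi.\]
For uniqueness we argue as in~\cite{ABS}. Any such factorization gives
$\bar\varphi^{-1}\varphi=(\rho\psi^{-1})^{-1}\rho\psi=\psi^2$. On $\calH_n$
with $n>0$, $\psi^2$ equals $2\psi$ plus terms involving $\psi$ only in lower
degrees. This determines $\psi$, and then $\rho$.
\end{proof}

From now on $\calH=\QSym$ and $\theta=\zeta_e^{-1}\zeta_o$. The factorization
$\zeta=\zeta_+\zeta_-$ is of the above kind, and therefore
\begin{equation}\label{E:closed}
\zeta_+=\zeta_e\,(1-\theta^2)^{1/2},\qquad
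\zeta_-=(1+\theta)(1-\theta^2)^{-1/2}.
\end{equation}
By~\eqref{E:zeta}, on either basis $\zeta_e$ takes the value $1$ when $\alpha$
is empty or a single even part, and $\zeta_o$ takes the value $1$ when
$\alpha$ is a single odd part. All their other values are $0$.

\section{The canonical characters on the monomial basis}\label{S:monomial}

Let $k_e(\alpha)$ and $k_o(\alpha)$ count the even and the odd parts of
$\alpha$. The coproduct of $M_\alpha$ runs over all ways of writing $\alpha$
as a concatenation of two possibly empty compositions~\cite[Section~3]{ABS}:
\begin{equation}\label{E:coprodM}
\Delta(M_\alpha)=\sum_{\alpha=\beta\gamma}M_\beta\otimes M_\gamma.
\end{equation}

\begin{lemma}\label{L:M}
For any $f\in\field[[x]]$ and any non-empty composition
$\alpha=(a_1,\ldots,a_k)$,
\[f(\theta)(M_\alpha)=\begin{cases}
(-1)^{k_e(\alpha)}\,[x^{k_o(\alpha)}]\,f(x)&\text{if $a_k$ is odd,}\\
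0&\text{if $a_k$ is even.}\end{cases}\]
\end{lemma}

\begin{proof}
Call $\beta$ a \emph{block} if it consists of $i\ge0$ even parts followed by
one odd part. Since $\theta=\sum_{i\ge0}(1-\zeta_e)^i\zeta_o$,
formula~\eqref{E:coprodM} shows that $\theta(M_\beta)$ is $(-1)^{k_e(\beta)}$
if $\beta$ is a block, and $0$ if not. Now $\alpha$ is a concatenation of $r$
blocks exactly when $a_k$ is odd and $k_o(\alpha)=r$, and then in only one
way. This proves the claim for $f=x^r$, which suffices.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.2]{AH}}]\label{T:M}
Let $\alpha=(a_1,\ldots,a_k)$ be a composition of $n>0$, and write
$k_e=k_e(\alpha)$, $k_o=k_o(\alpha)$. Then
\begin{align}
\label{E:minusM}
\zeta_-(M_\alpha)&=\begin{cases}
\dfrac{(-1)^{k_e}}{4^{\ipart{k_o}}}\,C\bigl(0,\ipart{k_o}\bigr)
 &\text{if $a_k$ is odd,}\\[8pt]
0&\text{if $a_k$ is even;}\end{cases}\\
\label{E:plusM}
\zeta_+(M_\alpha)&=\begin{cases}
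\dfrac{(-1)^{k_e+1}}{2^{k_o}}\,C(1,k_o/2-1)
 &\text{if $n$ is even and $a_1$, $a_k$ are odd,}\\[8pt]
1&\text{if $n$ is even and $k=1$,}\\
0&\text{otherwise.}\end{cases}
\end{align}
In degree $0$, $\zeta_-(1)=\zeta_+(1)=1$.
\end{theorem}

\begin{proof}
By~\eqref{E:closed}, formula~\eqref{E:minusM} is Lemma~\ref{L:M} for
$f=(1+x)(1-x^2)^{-1/2}$, whose coefficients are given by~\eqref{E:coeff} with
$p=0$.

Write $(1-x^2)^{1/2}=1+x\,h(x)$, and note that $h(0)=0$. Since
$\zeta_e\theta=\zeta_o$, \eqref{E:closed} gives
\[\zeta_+=\zeta_e+\zeta_o\,h(\theta).\]
The term $\zeta_e$ supplies the middle line of~\eqref{E:plusM}. The other term
sends $M_\alpha$ to $\zeta_o(M_{(a_1)})\,h(\theta)(M_{(a_2,\ldots,a_k)})$. By
Lemma~\ref{L:M}, this vanishes unless $k>1$ and $a_1$, $a_k$ are odd, in which
case it equals $(-1)^{k_e}[x^{k_o}](1-x^2)^{1/2}$. Finally,
$k_o\equiv n\pmod 2$. So this coefficient is $0$ for odd $n$, and for even $n$
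it is $-C(1,k_o/2-1)/2^{k_o}$, by~\eqref{E:coeff} with $p=1$.
\end{proof}

\section{The canonical characters on the fundamental basis}
\label{S:fundamental}

We identify a composition $\alpha=(a_1,\ldots,a_k)$ of $n$ with its
\emph{ribbon}. This is a chain of $n$ squares arranged in rows of lengths
$a_1,\ldots,a_k$, each row starting under the last square of the previous one.
A \emph{joint} is an edge shared by two consecutive squares. A \emph{corner}
is a square with one neighbor on its left and another below it. In the ribbon
$(2,3,1)$ drawn here, the corners are squares $2$ and $5$.
\[\begin{picture}(64,48)
\put(0,32){\framebox(16,16){$1$}}
\put(16,32){\framebox(16,16){$\mathbf{2}$}}
\put(16,16){\framebox(16,16){$3$}}
\put(32,16){\framebox(16,16){$4$}}
\put(48,16){\framebox(16,16){$\mathbf{5}$}}
\put(48,0){\framebox(16,16){$6$}}
\end{picture}\]
Let $\alpha^+:=(a_1+1,a_2,\ldots,a_k)$, with $(\,)^+:=(1)$. As in~\cite{AH},
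we denote the numbers of corners of $\alpha$ and of $\alpha^+$ by
\[p_-(\alpha):=\#\{i<k: a_i>1\},\qquad p_+(\alpha):=p_-(\alpha^+).\]
Thus $p_+(\alpha)=1+\#\{1<i<k: a_i>1\}$ if $k>1$, and $p_+(\alpha)=0$ if
$k\le1$. Note that $p_-(\alpha)\le\ipart{n}$.

If $L_i(\alpha)$ is the ribbon formed by the first $i$ squares of $\alpha$,
and $R_i(\alpha)$ the ribbon formed by the others,
then~\cite[Corollaire~4.17]{Malv}
\begin{equation}\label{E:coprodF}
\Delta(F_\alpha)=\sum_{i=0}^nF_{L_i(\alpha)}\otimes F_{R_i(\alpha)}.
\end{equation}

\begin{theorem}[{\cite[Theorem~5.1]{AH}}]\label{T:F}
For every composition $\alpha$ of $n\ge0$,
\begin{align}
\label{E:minusF}
\zeta_-(F_\alpha)&=\frac{(-1)^{p_-(\alpha)}}{4^{\ipart{n}}}\,
C\bigl(p_-(\alpha),\ipart{n}-p_-(\alpha)\bigr);\\
\label{E:plusF}
\zeta_+(F_\alpha)&=\begin{cases}
\dfrac{(-1)^{p_+(\alpha)}}{2^n}\,C\bigl(p_+(\alpha),n/2-p_+(\alpha)\bigr)
 &\text{if $n$ is even,}\\[8pt]
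0&\text{if $n$ is odd.}\end{cases}
\end{align}
\end{theorem}

We first evaluate $\theta$ and its powers. A \emph{staircase} is a ribbon
$(2^j,1)=(2,\ldots,2,1)$ with $j\ge0$; it has $j$ corners.

\begin{lemma}[{\cite[Section~5.4.2]{GKLLRT}}]\label{L:staircase}
We have $\theta(F_\alpha)=(-1)^j$ if $\alpha=(2^j,1)$, and
$\theta(F_\alpha)=0$ if $\alpha$ is not a staircase.
\end{lemma}

\begin{proof}
Let $\tau$ be the functional with these values. We must show that
$\zeta_e\tau=\zeta_o$. A term of~\eqref{E:coprodF} contributes to
$(\zeta_e\tau)(F_\alpha)$ only if it cuts $\alpha$ into a row of even length,
possibly empty, followed by a staircase. Then either $\alpha$ is a row of odd
length, or $\alpha=(2m,2^j,1)$ with $m\ge1$ and $j\ge0$. In the first case
only the cut before the last square contributes, and it gives $1$. In the
second case only the cuts after $2m-2$ and $2m$ squares contribute, and they
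give $(-1)^{j+1}+(-1)^j=0$.
\end{proof}

\begin{lemma}\label{L:F}
For any $f\in\field[[x]]$ and any composition $\alpha$ of $n$,
\begin{equation}\label{E:fF}
f(\theta)(F_\alpha)=[x^n]\,(1-x^2)^{p_-(\alpha)}f(x).
\end{equation}
\end{lemma}

\begin{proof}
For $n=0$ both sides are $f(0)$, so we may take $n>0$ and $f=x^r$.
By~\eqref{E:coprodF} and Lemma~\ref{L:staircase}, $\theta^r(F_\alpha)$ counts
the ways to cut $\alpha$ into $r$ staircases, with a factor $-1$ for each
corner of each piece.

A corner has two joints, its left and bottom edges, and distinct corners share
no joint. A non-empty ribbon is a staircase exactly when each of its joints
belongs to one of its corners. Hence to cut $\alpha$ into staircases is to
choose a set $J$ of corners of $\alpha$, keep their joints, and cut all the
other joints. This makes $n-1-2|J|$ cuts, hence $n-2|J|$ pieces, and the sign
is $(-1)^{|J|}$. Therefore
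\[\theta^r(F_\alpha)=\sum_{J:\ r+2|J|=n}(-1)^{|J|}
=[x^n]\,(1-x^2)^{p_-(\alpha)}x^r.\qedhere\]
\end{proof}

The even character needs no separate calculation.

\begin{lemma}\label{L:shift}
If $\alpha$ is a composition of an even integer $n$, then
\begin{equation}\label{E:shift}
\zeta_+(F_\alpha)=\zeta_-(F_{\alpha^+}).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{E:coprodF},
\[\Delta(F_{\alpha^+})=1\otimes F_{\alpha^+}
+\sum_{i=0}^nF_{L_i(\alpha)^+}\otimes F_{R_i(\alpha)},\]
and by~\eqref{E:zeta}, $\zeta(F_{\beta^+})=\zeta(F_\beta)$ for every $\beta$.
So evaluating $\zeta_+=\zeta\,\zeta_-^{-1}=\zeta\,\bar\zeta_-$ on
$F_{\alpha^+}$ gives
\[\zeta_+(F_{\alpha^+})=\bar\zeta_-(F_{\alpha^+})+\zeta_+(F_\alpha).\]
The degree of $F_{\alpha^+}$ is odd, and in odd degrees $\zeta_+=0$ and
$\bar\zeta_-=-\zeta_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:F}]
By~\eqref{E:closed} and Lemma~\ref{L:F},
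\[\zeta_-(F_\alpha)=[x^n]\,(1+x)(1-x^2)^{p_-(\alpha)-1/2},\]
which is~\eqref{E:minusF} in view of~\eqref{E:coeff}. For even $n$,
Lemma~\ref{L:shift} turns~\eqref{E:minusF} for $\alpha^+$
into~\eqref{E:plusF} for $\alpha$, because $p_-(\alpha^+)=p_+(\alpha)$ and
$\ipart{(n+1)}=n/2$. For odd $n$, $\zeta_+(F_\alpha)=0$ because $\zeta_+$ is
even.
\end{proof}

\begin{remark}
For the ribbon $\alpha=(2,3,1)$ drawn above, the four sets of corners give the
cuttings
\[1|2|3|4|5|6,\qquad 123|4|5|6,\qquad 1|2|3|456,\qquad 123|456,\]
with signs $+,-,-,+$. The coefficients of $\theta^6$, $\theta^4$, $\theta^2$
in $\zeta_-$ are $\frac5{16}$, $\frac38$, $\frac12$. Thus
$\zeta_-(F_\alpha)=\frac5{16}-2\cdot\frac38+\frac12=\frac1{16}=C(2,1)/4^3$.
\end{remark}

\begin{remark}
For $f=\bigl((1+x)/(1-x)\bigr)^m$, Lemma~\ref{L:F} evaluates
$\zeta_-^{2m}(F_\alpha)$. In this case it is a form of Stembridge's formula
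for the enriched order polynomial of a permutation with $p_-(\alpha)$
peaks~\cite[Section~4]{Ste}. So~\eqref{E:minusF} is the value of that
polynomial at $m=1/2$.
\end{remark}

\section{Application: The inverse of the universal character}
\label{S:inverses}

Let $T$ be the linear map that sends $M_\alpha$ to $M_{\tilde\alpha}$, where
$\tilde\alpha$ is $\alpha$ read backwards. It also sends $F_\alpha$ to
$F_{\tilde\alpha}$.

\begin{corollary}[{\cite[Section~8]{AH}}]
We have $(\zeta^{-1})_-=\bar\zeta_-\circ T$ and
$(\zeta^{-1})_+=\zeta_+^{-1}$. If $\alpha$ is a composition of an even
integer, then
\[\zeta_+^{-1}(M_\alpha)=\frac{(-1)^{k_e(\alpha)}}{2^{k_o(\alpha)}}\,
C\bigl(0,k_o(\alpha)/2\bigr).\]
\end{corollary}

\begin{proof}
In $\zeta^{-1}=\zeta_+^{-1}\cdot(\zeta_+\bar\zeta_-\zeta_+^{-1})$ the first
factor is even and the second is odd. By~\eqref{E:closed}, the second equals
$\zeta_e\bar\zeta_-\zeta_e^{-1}$, so it arises from $\bar\zeta_-$ on replacing
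$\theta$ by $\zeta_o\zeta_e^{-1}$. Composition with $T$ has the same effect,
since it fixes $\zeta_e$ and $\zeta_o$ and, by~\eqref{E:coprodM}, reverses
products.

Next, $\zeta_+^{-1}=(1-\theta^2)^{-1/2}\zeta_e^{-1}$. The value
$\zeta_e^{-1}(M_\gamma)$ is $(-1)^{k_e(\gamma)}$ if $\gamma$ has no odd part,
and $0$ otherwise. By Lemma~\ref{L:M}, only one term of~\eqref{E:coprodM}
contributes: the cut after the last odd part of $\alpha$, or at the start if
there is none. It gives
$(-1)^{k_e(\alpha)}[x^{k_o(\alpha)}](1-x^2)^{-1/2}$, and~\eqref{E:coeff}
applies.
\end{proof}

\section*{Appendix. Bivariate Catalan numbers and the binomial series}

We check~\eqref{E:coeff}, first over $\mathbb{Q}$. Put $m=\ipart{n}$ and
$q=m-p$. The left-hand side is
\[[y^m]\,(1-y)^{p-1/2}=(-1)^m\binom{p-1/2}{m}
=\frac{1}{2^m\,m!}\prod_{i=0}^{m-1}(2i+1-2p).\]
The product runs over the odd integers from $1-2p$ to $2q-1$, so it equals
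\[(-1)^p\,\frac{(2p)!}{2^p\,p!}\cdot\frac{(2q)!}{2^q\,q!}.\]
This gives~\eqref{E:coeff}; an equivalent formula is recorded in the appendix
of~\cite{AH}. For $p=0$ the coefficient is $4^{-m}\binom{2m}{m}$. Hence all
the series $(1-y)^{p-1/2}=(1-y)^p(1-y)^{-1/2}$ lie in $\mathbb{Z}[1/2][[y]]$,
and~\eqref{E:coeff} carries over to $\field$.

\end{document}
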